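# Testing regression monotonicity: the exact detection boundary and its saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chetverikov's test of monotonicity detects negative slopes of larger order than $(\log n/n)^{\beta/(2\beta+3)}$ when $f'$ is $\beta$-Hölder and $\beta\le1$. We find the exact minimax constant for this problem. It holds for $\beta\le 1$ on the whole design interval and for $\beta\le2$ in its interior. For all larger $\beta$ the minimax rate saturates and loses its logarithm: it is $n^{-1/5}$ on the whole interval and $n^{-2/7}$ in the interior. One test attains all these bounds. It uses no knowledge of the smoothness, the design density or the variance function. It needs only a moment of some order above two, and no smoothness under the null.

## 1. Setting and previous results

We observe $n$ independent copies of $(X,Y)\sim P$, with $X\in[0,1]$. Put $f(x)=\mathbb E[Y\mid X=x]$ and $\sigma^2(x)=\operatorname{Var}(Y\mid X=x)$. The null hypothesis is that $f$ is nondecreasing.

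For $\beta>0$ let $r=\lceil\beta\rceil$, $\nu=\beta+1-r\in(0,1]$, and
$$|f|_\beta=\sup_{x\ne y}\frac{|f^{(r)}(x)-f^{(r)}(y)|}{|x-y|^{\nu}}.$$
Thus $|f|_\beta\le L$ says that $f'$ is $\beta$-Hölder with constant $L$. We ask how negative $f'$ must be for the violation to be detectable.

The best previous results I know of are the following.

* Chetverikov [5, Theorems 4.1, 4.4 and 4.5 of the arXiv version] treats random design and heteroscedastic errors with four moments. He assumes a polynomially consistent estimator of $f$ or $\sigma$. His test has asymptotic level $\alpha$. For every $\beta\in(0,1]$ and $l_n\to\infty$, it is uniformly consistent against $|f|_\beta\le L$ with $\min f'<-l_n(\log n/n)^{\beta/(2\beta+3)}$. He proves a lower bound of this order with an unspecified small constant.
* In Gaussian models the same rate is due to Dümbgen and Spokoiny [7] for $\beta=1$, and to Baraud, Huet and Laurent [3] and Akakpo, Balabdaoui and Durot [1] for $\beta\le1$. Li, Liu and Munk [11] attain it with a fast algorithm. Their comparison of methods lists no optimality result beyond $\beta=1$ in our notation.
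* An exact constant is known for a different criterion, the sup-norm distance from a Lipschitz $f$ to the monotone functions [7]. Exact constants are also known for other null hypotheses [4, 7, 10]. Juditsky and Nemirovski [9] treat integral distances to the monotone functions.

I know of no exact constant for the slope criterion at any $\beta$, and no determination of its minimax rate for all $\beta$.

## 2. Results

For $q>2$ and $M\ge1$, let $\mathcal P=\mathcal P(q,M)$ be the set of laws for which $X$ has a density $p$ and, for all $x\in[0,1]$,
$$1/M\le p(x)\le M,\qquad \sigma^2(x)\ge 1/M,\qquad \mathbb E[|Y|^q\mid X=x]\le M .$$
In particular $|f|\le M$ and $\sigma^2\le M$. No continuity of $p$, $\sigma$ or $f$ is assumed.

For $0<\beta\le2$ define
$$\gamma_\beta=\inf\big\{\|F-G\|_{L^2(\mathbb R)}:\ |F|_\beta\le1,\ |G|_\beta\le1,\ G'\ge0,\ F'(0)\le-1\big\}.\tag{1}$$
This is a convex optimal-recovery problem in the sense of [6]. Lemma 1 shows that $0<\gamma_\beta<\infty$. Given continuous positive functions $p_0,\sigma_0$ on $[0,1]$, put
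$$\rho_n(x)=L^{3/(2\beta+3)}\left(\frac{2\,\sigma_0^2(x)\log n}{(2\beta+3)\,\gamma_\beta^2\,p_0(x)\,n}\right)^{\beta/(2\beta+3)}.\tag{2}$$

Let $J\subset[0,1]$ be a closed interval of positive length. Put $d(J)=1$ if $J$ contains $0$ or $1$, and $d(J)=2$ otherwise.

**Theorem 1.** Let $\alpha\in(0,1)$. The test $\phi_n$ of Section 3 depends only on $\alpha$, and satisfies the following for all $q,M,\beta,L,J,p_0,\sigma_0$ and all $\epsilon>0$. Write $d=d(J)$.

**(a) Size.** We have $\limsup_n\sup\mathbb E_P\phi_n\le\alpha$, the supremum being over $P\in\mathcal P$ with $f$ nondecreasing. Moreover $\mathbb E_P\phi_n\to\alpha$ uniformly over $P\in\mathcal P$ with $f$ constant.

**(b) Sharp regime, $\beta\le d$.** We have $\mathbb E_P\phi_n\to1$ uniformly over all $P\in\mathcal P$ with $p\ge p_0$, $\sigma\le\sigma_0$, $|f|_\beta\le L$ and
$$f'(x)\le-(1+\epsilon)\rho_n(x)\quad\text{for some }x\in J.$$

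**(c) Saturated regime, $\beta>d$.** There is $K<\infty$ such that $\liminf_n\inf\mathbb E_P\phi_n\ge1-\epsilon$, the infimum being over $P\in\mathcal P$ with $|f|_\beta\le L$ and
$$\min_Jf'\le-Kn^{-d/(2d+3)}.$$

In (b) one may always take $p_0=1/M$ and $\sigma_0^2=M$. If $p$ and $\sigma$ are continuous, one may take $p_0=p$ and $\sigma_0=\sigma$.

For the lower bounds let $p_0$ be a density. Let $P_f$ be the law with $X\sim p_0$ and $Y\mid X\sim N(f(X),\sigma_0^2(X))$. Put
$$\mathcal H(\beta,L)=\{f:\ |f|_\beta\le L,\ \|f\|_\infty\le L+1\}.$$
For $M$ large, all the corresponding laws $P_f$ belong to $\mathcal P(q,M)$. Call a sequence of tests *valid on* $\mathcal H$ if its asymptotic level is at most $\alpha$, uniformly over the nondecreasing $f\in\mathcal H$.

Call a test *shift-monotone* if adding $g(X_i)$ to each $Y_i$, with $g$ nondecreasing, never increases its rejection probability. An example is any scan over the pairwise statistics of [5] with known variances and least-favourable critical values. Finally, set $c_\beta=1$ for $\beta\le1$ and $c_\beta=2^{\beta-2}/\beta$ for $1<\beta\le2$, and let
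$$t_\beta=\Big(\frac{\beta+1}{c_\beta}\Big)^{1/\beta},\qquad \underline\gamma_\beta^{\,2}=\frac{4\beta^2t_\beta^3}{3(\beta+3)(2\beta+3)}.$$

**Theorem 2.** Let $\epsilon\in(0,1)$ and $d=d(J)$.

**(a)** Let $\beta\le2$ and let $\psi_n$ be valid on $\mathcal H(\beta,L)$. Then there are $f_n\in\mathcal H(\beta,L)$ and $x_n\in J$ such that $f_n'(x_n)\le-(1-\epsilon)\rho_n(x_n)$ for large $n$, and $\limsup_n\mathbb E_{f_n}\psi_n\le\alpha$.

**(b)** Let $\beta>d$. There is $c>0$ such that, for any $\psi_n$ valid on $\mathcal H(d,L)$, there are polynomials $f_n\in\mathcal H(\beta,L)$ with $\min_Jf_n'\le-cn^{-d/(2d+3)}$ and $\limsup_n\mathbb E_{f_n}\psi_n\le\alpha+\epsilon$.

**(c)** If the tests in (a) are shift-monotone, then (a) holds with $\gamma_\beta$ in (2) replaced by the strictly smaller number $\underline\gamma_\beta$. Hence no shift-monotone test attains the exact constant.

Together the theorems give the following minimax separation.

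| Location of the violation | $0<\beta\le1$ | $1<\beta\le2$ | $\beta>2$ |
|---|---|---|---|
| $J=[0,1]$ | exactly $\rho_n(x)$ | order $n^{-1/5}$ | order $n^{-1/5}$ |
| $J\subset(0,1)$ | exactly $\rho_n(x)$ | exactly $\rho_n(x)$ | order $n^{-2/7}$ |

**What is new.** The new results are the exact constant, the two saturated rates with their lower bounds, and their simultaneous attainment under $q>2$ moments. In Gaussian models, the interior rate for $1<\beta\le2$, without the constant, can also be deduced from the general power bound in [1, Theorem 3.1].

**The case $\beta=1$.** Let $a=\sqrt{2/3}$. Take odd functions $F,G$ with $F'(0)=-1$ and $G'(0)=0$. Let $(F'',G'')$ equal $(1,0)$ on $(0,1+a)$, $(-1,1)$ on $(1+a,1+3a/2)$, and $(0,0)$ afterwards. Direct integration and Lemma 1(a) give
$$\tfrac8{15}<\gamma_1^2\le\tfrac4{15}+\tfrac{59}{180}a<0.5343 .$$
So $\rho_n=C_*L^{3/5}(\sigma_0^2\log n/(p_0n))^{1/5}$ with $0.9437<C_*<0.9441$. In particular, the gap in Theorem 2(c) is numerically very small at $\beta=1$.

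**Scope.** The results are asymptotic, and the test is not tuned for small samples. Its rules (A) and (B) have size tending to zero. They can therefore be appended to the bootstrap test of [5], which then gains property (b) at no asymptotic cost in size.

**Conventions.** Write $\ell=\log n$. All statements are for large $n$. Constants $c,C>0$ may depend on the fixed parameters, but not on $n$, $P$ or the design.

## 3. The test

Put $k=\lceil\ell^{1/4}\rceil$ and $\Lambda=\ell^{4/5}$.

**Interval statistics.** Let $b$ be an interval of length $\delta$ containing $n_b$ design points, labelled in increasing order. Put $T=\sqrt{n\delta}/\ell^4$ and $\tilde Y_i=Y_i1\{|Y_i|\le T\}$. Define
$$\bar Y_b=\frac1{n_b}\sum_i\tilde Y_i,\qquad \hat v_b=\frac1{n_b^2}\sum_{i\le n_b/2}(\tilde Y_{2i}-\tilde Y_{2i-1})^2 .$$
The second statistic is a difference-based variance estimator, as in [12].

**Windows and pools.** For each scale $\delta=2^{-j}\in[n^{-1/2},n^{-1/8}]$, cut $[0,1]$ into *bins* of length $\delta$. A *window* is a union of $k$ consecutive bins.

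Two windows of the same scale belong to the same *regular pool* if their left endpoints differ by a multiple of $k\delta$ and lie in the same interval $[i/\ell,(i+1)/\ell)$, $i\in\mathbb Z$. In addition, the first and the last window of each scale each form a pool with one element.

There are at most $\ell^3$ pools. A pool consists of $N\le1/(k\delta)\le\sqrt n$ disjoint windows.

Let $\Pi$ be the orthogonal projection of $\mathbb R^k$ onto $\mathcal E=\{z:\sum z_i=0\}$. Define the monotone cone and its polar by
$$\mathcal C=\{z\in\mathcal E:z_1\le\dots\le z_k\},\qquad \mathcal C^\circ=\{u\in\mathcal E:\langle u,z\rangle\le0\ \text{for all } z\in\mathcal C\}.$$

Fix a pool, and let $\hat v$ be the largest $\hat v_b$ among its bins. Draw independent standard normal variables $\zeta_b$, which serve to equalise the variances. For each window $W$ of the pool put
$$Z_W=\hat v^{-1/2}\,\Pi\big(\bar Y_b+\sqrt{\hat v-\hat v_b}\,\zeta_b\big)_{b\subset W}.$$
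For $z\in\mathcal E$ let $\mathcal N(z)=\#\{W:|Z_W-z|\le k\}$. The pool *fires* if one of the following holds.

**(A)** Some window has $\operatorname{dist}(Z_W,\mathcal C)>\sqrt{2\log N}+k$.

**(B)** There are $z\in\mathcal E$ and $u\in\mathcal C^\circ$, both of norm at most $\ell$, such that
$$\mathcal N(z)\,e^{|z|^2/2}>e^{2\Lambda}\big(1+\mathcal N(z-u)\big)e^{|z-u|^2/2}.$$

After taking logarithms, (B) is a semialgebraic condition on the $Z_W$, so it is measurable.

**Two split-sample statistics.** For each $d\in\{1,2\}$, cut $[0,1]$ into $\lceil n^{1/(2d+3)}/\ell\rceil$ equal *cells*, and each cell into $\lceil\ell\rceil$ equal *subcells*. The subcells have length $h_d\sim n^{-1/(2d+3)}$.

Using the first $\lfloor n/2\rfloor$ observations, fit on each cell a least-squares polynomial $\hat f$ of degree $d+1$. The responses are truncated as above, with $\delta$ equal to the cell length. Let $\hat I_d$ be a subcell $I$ minimising $\sup_I\hat f'$, and let $b,b'$ be its left and right thirds. From the remaining observations compute
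$$S_d=(\bar Y_b-\bar Y_{b'})/\sqrt{\hat v_b+\hat v_{b'}}.$$

**The test** $\phi_n$ rejects if some pool fires or if

**(C)** $\max(S_1,S_2)>\Phi^{-1}(\sqrt{1-\alpha})$, where $\Phi$ is the standard normal distribution function.

A rule whose ingredients are undefined does not reject.

Rule (A) is a scan with the scale-dependent threshold of [7]. Rule (B) is the main new device. It is suggested by Tweedie's formula [8], which reads posterior means off the marginal density of the observations. It excuses a suspicious window only if the window can be explained by shapes that $f$ actually takes in the pool. Those shapes are as smooth as $f$. This is how the test exploits the constraint $|G|_\beta\le1$ in (1), without knowing $\beta$ and without assuming smoothness under the null. It is related in spirit to the selection step of [5].

## 4. The variational problem

On a compact interval $I$, Taylor's formula and equivalence of norms on polynomials give
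$$\max_{j\le r}\|F^{(j)}\|_{L^\infty(I)}\le C\big(\|F\|_{L^2(I)}+|F|_\beta\big),\tag{3}$$
where $C$ depends only on $\beta$ and the length of $I$. By Arzelà–Ascoli, a sequence for which the right side is bounded has a subsequence converging in $C^r(I)$. The seminorm is lower semicontinuous under this convergence.

**Lemma 1.** Let $\beta\le2$ and $\epsilon\in(0,1)$.

(a) $\underline\gamma_\beta<\gamma_\beta<\infty$.

(b) There is $A\ge1$ with the following property. If $F,G$ on $[-A,A]$ satisfy $|F|_\beta,|G|_\beta\le1$, $G'\ge0$ and $F'(0)\le-(1+\epsilon)$, then $\|F-G\|_{L^2[-A,A]}>\gamma_\beta$.

(c) There are $F,G$ on $\mathbb R$ with $|F|_\beta,|G|_\beta\le1$, $G'\ge0$, $F'(0)\le-(1-\epsilon/2)$ and $\|F-G\|_2<\gamma_\beta$, such that $F-G$ and $G'$ have compact support.

*Proof of (a).* For finiteness, take $G=0$ and $F=R\varphi(\cdot/R)$, where $\varphi$ is smooth and compactly supported, $\varphi'(0)=-1$, and $R$ is large.

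For the strict lower bound, define
$$F_*(t)=-t\big(1-(|t|/t_\beta)^\beta\big),\qquad w_*=F_*1_{[-t_\beta,t_\beta]}.$$
Then $F_*'=-1+c_\beta|t|^\beta$ and $\|w_*\|_2=\underline\gamma_\beta$. Also $|F_*|_\beta\le1$. For $\beta>1$ this uses the inequality $2^{\nu-1}(x^\nu+y^\nu)\le(x+y)^\nu$ for $x,y\ge0$.

Let $(F,G)$ be admissible in (1), with $w=F-G\in L^2$. Then
$$\tfrac12\big(F'(t)+F'(-t)\big)\le F_*'(t).$$
This is immediate for $\beta\le1$. For $\beta>1$, integrate $F''(t)-F''(-t)\le(2t)^{\beta-1}$.

The function $\Psi(t)=\int_{-\infty}^tw_*$ is even, nonnegative and supported on $[-t_\beta,t_\beta]$. Therefore
$$\int ww_*=-\int w'\Psi\ge-\int F'\Psi\ge-\int F_*'\Psi=\int w_*^2 ,$$
and so $\|w\|_2^2\ge\underline\gamma_\beta^{\,2}+\|w-w_*\|_2^2$.

The last term is bounded away from zero. Otherwise, since $|w|_\beta\le2$, compactness would make $w_*$ continuously differentiable on $[-2t_\beta,2t_\beta]$. But $w_*'$ jumps from $\beta$ to $0$ at $t_\beta$.

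*Proof of (b).* Suppose not. Then for each integer $i\ge1$ there is such a pair $(F_i,G_i)$ on $[-i,i]$ with $\|F_i-G_i\|_2\le\gamma_\beta$. Subtract a common constant so that $G_i(0)=0$.

By (3), $w_i=F_i-G_i$ and its first $r$ derivatives are bounded at $0$. Also $0\le G_i'(0)\le-w_i'(0)$. If $r=2$, the inequalities $G_i'(\pm1)\ge0$ give $|G_i''(0)|\le G_i'(0)+1$.

So a subsequence converges in $C^r$ on compact sets. The limit $(F,G)$ satisfies the same constraints on $\mathbb R$, and $\|F-G\|_2\le\gamma_\beta$ by Fatou's lemma.

Let $\lambda=(1+\epsilon)^{1/\beta}$. The pair $\lambda^{-\beta-1}F(\lambda\,\cdot)$, $\lambda^{-\beta-1}G(\lambda\,\cdot)$ is admissible in (1). Its distance is at most $\lambda^{-\beta-3/2}\gamma_\beta<\gamma_\beta$, a contradiction.

*Proof of (c).* Start from an admissible pair with $(1-\epsilon/2)\|F-G\|_2<\gamma_\beta$. We modify it in three steps. Each step preserves $F'(0)$ and $G'\ge0$, does not increase $\|F-G\|_2$, and raises the bound on the seminorms by an arbitrarily small amount. Multiplying the final pair by $1-\epsilon/2$ then proves the claim.

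Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$. Put $\chi_R=\chi(\cdot/R)$. Write $[g]$ for the $\nu$-Hölder seminorm. We use $[g]\le(2\|g\|_\infty)^{1-\nu}\|g'\|_\infty^\nu$, which gives $[\chi_R]=O(R^{-\nu})$.

*Step 1: make $F=G$ off $[-2R,2R]$.* By (3), $w=F-G$ and its first $r$ derivatives are bounded on $\mathbb R$. Replace $F$ by $G+\chi_Rw$, whose $r$th derivative is
$$\big(\chi_RF^{(r)}+(1-\chi_R)G^{(r)}\big)+\sum_{j=1}^r\binom rj\chi_R^{(j)}w^{(r-j)}.$$
The bracket has seminorm at most $1+[\chi_R]\|w^{(r)}\|_\infty$. The sum and its derivative are $O(1/R)$. Fix $R$ large.

*Step 2: make $F^{(r)}$ and $G^{(r)}$ bounded.* By freezing at $t_+\ge2R$ we mean replacing both $r$th derivatives on $[t_+,\infty)$ by their common value at $t_+$. This leaves $F-G$ unchanged and does not increase the seminorms.

If $r=1$, freeze at $2R$. If $r=2$, freeze at a point $t_+\ge2R$ with $G''(t_+)\ge0$, if there is one. In both cases $G'$ stays nonnegative.

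If $r=2$ and there is no such point, then $G'$ is nonnegative and decreasing on $[2R,\infty)$. In that case $|G''(t)|\le|G'(t+1)-G'(t)|+1$ is already bounded there. Treat the left half-line symmetrically.

*Step 3: make $G'$ compactly supported.* For $R'>2R$, replace each $g\in\{F',G'\}$ by $\chi_{R'}g$, keeping $F(0)$ and $G(0)$. This leaves $F-G$ unchanged. We have
$$(\chi_{R'}g)^{(r-1)}=\chi_{R'}g^{(r-1)}+(r-1)\chi_{R'}'g .$$
The first term has seminorm at most $[g^{(r-1)}]+O(R'^{-\nu})$. If $r=2$, then $g$ grows at most linearly. So the second term is $O(1)$, its derivative is $O(1/R')$, and its seminorm is $O(R'^{-\nu})$. Take $R'$ large. ∎

## 5. The behaviour of one pool

In this section $P\in\mathcal P$, and $f$ is nondecreasing or satisfies $|f|_\beta\le L$. In both cases $f$ has uniformly bounded total variation; in the second case this follows from (3). All probabilities in Lemmas 2–4 are conditional on the design.

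We use Zaitsev's Gaussian approximation [13], in the coupling form given by the Strassen–Dudley theorem.

> Let $U_i$ be independent centred real variables with $|U_i|\le B$, and let $\lambda>0$. On an extension of the probability space there is a centred Gaussian $g$, with the same variance as $\sum U_i$, such that $\mathbb P(|\sum U_i-g|>\lambda)\le Ce^{-c\lambda/B}$. The constants are absolute.

For an interval $b$ let $\mu_b=n_b^{-1}\sum_{X_i\in b}f(X_i)$ and $v_b=\operatorname{Var}(\bar Y_b)$.

**Lemma 2.** Let $b$ have length $\delta\ge n^{-1/2}$, and suppose $n\delta/(4M)\le n_b\le2Mn\delta$. Then $v_b\asymp1/(n\delta)$ and $v_b\le(\sup_b\sigma^2+o(1))/n_b$. There is $g_b\sim N(0,v_b)$ such that, with probability at least $1-Ce^{-c\ell^2}$,
$$|\hat v_b/v_b-1|\le\ell^{-3},\qquad|\bar Y_b-\mu_b-g_b|\le\sqrt{v_b}/\ell .$$
For disjoint intervals the $g_b$ may be taken independent of each other and of the $\zeta_b$.

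*Proof.* Truncation changes each variance by at most $CT^{2-q}\le n^{-c}$. This gives the bounds on $v_b$. It changes each mean by at most $MT^{1-q}\le n^{-c}(n\delta)^{-1/2}$.

Apply the coupling to the centred $\tilde Y_i$, with $B=2T$ and $\lambda=n_b\sqrt{v_b}/(2\ell)$. Since $\lambda/B\ge c\ell^3$, the second inequality follows. Constructing the coupling separately on each interval gives the independence.

The variable $n_b^2\hat v_b$ is a sum of independent terms in $[0,4T^2]$. Because $f$ has bounded variation, its mean is $n_b^2v_b+O(1)$, and $n_b^2v_b\asymp n\delta$. By Bernstein's inequality, a relative deviation from the mean larger than $\ell^{-3}/2$ has probability at most $2\exp(-c\ell^{-6}n\delta/T^2)=2e^{-c\ell^2}$. ∎

Let $\Omega_n$ be the set of designs for which every bin at every scale satisfies
$$\big|n_b/(nP(X\in b))-1\big|\le1/\ell.$$
By Chernoff's bound, $\mathbb P(\Omega_n)\to1$ uniformly over $\mathcal P$.

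Fix a design in $\Omega_n$ and a pool. Let $v$ be the largest $v_b$ in the pool, and define
$$\theta_W=v^{-1/2}\Pi(\mu_b)_{b\subset W},\qquad \xi_W=v^{-1/2}\Pi\big(g_b+\sqrt{v-v_b}\,\zeta_b\big)_{b\subset W}.$$
The $\xi_W$ are independent standard Gaussian vectors in $\mathcal E$. Put
$$D(z)=\sum_We^{-|z-\theta_W|^2/2}.$$

**Lemma 3.** With probability at least $1-e^{-c\sqrt\ell}$, the following two statements hold.

(i) For all $W$ we have $Z_W=\kappa(\theta_W+\xi_W+e_W)$, where
$$|\kappa-1|\le\ell^{-3},\qquad |e_W|\le1/2,\qquad |\xi_W|\le\sqrt{2\log N}+k/2.$$

(ii) For all $z\in\mathcal E$ with $|z|\le2\ell$,
$$\mathcal N(z)\le e^\Lambda D(z),\qquad 1+\mathcal N(z)\ge e^{-\Lambda}D(z).$$

*Proof.* (i) Work on the events of Lemma 2 and on $\{\max_b|\zeta_b|\le2\sqrt\ell\}$. Take $\kappa=\sqrt{v/\hat v}$. Since
$$\big|\sqrt{\hat v-\hat v_b}-\sqrt{v-v_b}\big|\le\sqrt{2v\ell^{-3}},$$
we get $|e_W|\le4\sqrt k/\ell$. The bound on $\xi_W$ follows from $\mathbb P(|\xi_W|>\sqrt k+t)\le e^{-t^2/2}$ and a union bound.

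(ii) Choose a 1-net of the ball of radius $2\ell$ in $\mathcal E$, of cardinality at most $(4\ell+1)^k=e^{o(\Lambda)}$. For a net point $y$, call $W$ *relevant* if $|\theta_W-y|\le3\sqrt\ell$. Let $D^*(y)$ be the part of $D(y)$ that comes from relevant windows. Let $\mathcal N^\pm(y)$ count the relevant windows with $|\theta_W+\xi_W-y|\le k\pm2$.

Let $|z|\le 2\ell$ and $|z-y|\le1$. Under (i), if either $Z_W$ or $\theta_W+\xi_W$ lies within $k$ of $z$, then these two vectors differ by at most $1$. Also $|\xi_W|\le2\sqrt\ell$. Hence
$$\mathcal N^-(y)\le\mathcal N(z)\le\mathcal N^+(y).\tag{4}$$
Comparing exponents, and noting that irrelevant windows contribute at most $Nn^{-2}$ to $D(z)$, we also get
$$e^{-4\sqrt\ell}D^*(y)\le D(z)\le e^{4\sqrt\ell}D^*(y)+1 .\tag{5}$$

For a standard Gaussian vector $\xi$ and a fixed vector $x$,
$$\mathbb P(|\xi-x|\le R)=e^{-|x|^2/2}\,\mathbb E\big[1\{|\xi|\le R\}\cosh\langle x,\xi\rangle\big].$$
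Therefore
$$\mathbb E\mathcal N^+(y)\le e^{3(k+2)\sqrt\ell}D^*(y),\qquad \mathbb E\mathcal N^-(y)\ge D^*(y)/2.$$

By Markov's inequality, $\mathcal N^+(y)\le e^{\Lambda/2}\mathbb E\mathcal N^+(y)$ except with probability $e^{-\Lambda/2}$. Also $1+\mathcal N^-(y)\ge\mathbb E\mathcal N^-(y)/(8\ell)$ except with probability $1/n$. This is trivial if the mean is at most $8\ell$, and follows from Chernoff's bound otherwise.

Take a union bound over the net. Since $k\sqrt\ell=o(\Lambda)$, these bounds together with (4) and (5) give (ii). ∎

**Lemma 4.** (a) If all $\theta_W$ lie in $\mathcal C$, the pool fires with probability at most $e^{-c\sqrt\ell}$.

(b) Fix $\eta\in(0,1)$, and put $t=\eta\sqrt\ell$ and $R=\sqrt{2\log N}+t$. Let $W_0$ be a window of the pool and $\theta_0=\theta_{W_0}$. Let $H$ be the convex hull of $\{\theta_W:|\theta_W-\theta_0|\le R\}$. Suppose that one of the following holds:

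* (I) $\operatorname{dist}(\theta_0,\mathcal C)\ge R$;
* (II) $|\theta_0|\le\ell$ and $\operatorname{dist}(H,\mathcal C)\ge t$.

Then, for $n\ge n_0(\eta)$, the pool fires with probability at least $1-e^{-c\sqrt\ell}$.

*Proof.* Work on the event of Lemma 3, and put
$$U(z)=D(z)e^{|z|^2/2}=\sum_We^{\langle z,\theta_W\rangle-|\theta_W|^2/2}.$$

(a) Rule (A) does not fire, because $\operatorname{dist}(Z_W,\mathcal C)\le\kappa(|\xi_W|+1/2)$.

For $u\in\mathcal C^\circ$ we have $U(z)\le U(z-u)$, term by term. Hence
$$\mathcal N(z)e^{|z|^2/2}\le e^\Lambda U(z)\le e^\Lambda U(z-u)\le e^{2\Lambda}(1+\mathcal N(z-u))e^{|z-u|^2/2}.$$
So (B) does not fire either.

(b) We may also assume $|\xi_{W_0}|\le k/2$. Under (I) we have $\operatorname{dist}(Z_{W_0},\mathcal C)\ge\kappa(R-k)$. Since $k=o(t)$, rule (A) fires.

Now assume (II), and take $z=\theta_0$. Then $D(z)\ge1$ and $\mathcal N(z)\ge1$. So the left side of (B) is at least $\frac12e^{-\Lambda}U(z)$.

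Let $(\theta',z')\in H\times\mathcal C$ be a closest pair, and put $u=t(\theta'-z')/|\theta'-z'|$. The optimality conditions for the two projections give $u\in\mathcal C^\circ$, $\langle u,z'\rangle=0$, and
$$\langle u,\theta\rangle\ge t^2\quad\text{for all }\theta\in H.$$

The windows with $|\theta_W-z|\le R$ therefore contribute at most $e^{-t^2}U(z)$ to $U(z-u)$. Every other window has $|z-u-\theta_W|>\sqrt{2\log N}$, so together these contribute at most $1$ to $D(z-u)$. Finally, since $z\in H$,
$$e^{|z-u|^2/2}\le e^{|z|^2/2-t^2/2}\le e^{-t^2/2}U(z).$$
Adding these bounds gives
$$(1+D(z-u))e^{|z-u|^2/2}\le3e^{-t^2/2}U(z).$$
So the right side of (B) is at most $3e^{3\Lambda-t^2/2}U(z)$. Since $\Lambda=o(t^2)$, rule (B) fires. ∎

## 6. Proof of Theorem 1

### Part (a)

If $f$ is nondecreasing, every $\theta_W$ lies in $\mathcal C$. By Lemma 4(a), the probability that some pool fires is at most $\mathbb P(\Omega_n^c)+\ell^3e^{-c\sqrt\ell}\to0$.

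For rule (C), condition on the first half of the sample and on the design of the second half. With probability tending to one, the count condition of Lemma 2 holds for all thirds of $\hat I_1$ and $\hat I_2$. That lemma then gives
$$S_d=\kappa_d(m_d+V_d),\qquad m_d=\frac{\mu_b-\mu_{b'}}{\sqrt{v_b+v_{b'}}}.\tag{6}$$
Here $\kappa_d\to1$ in probability and $V_d$ is asymptotically standard normal, uniformly in $P$.

Up to $o(1)$, $V_2$ is a sum of independent centred terms. The terms with $X_i\in\hat I_1$ have total variance $O(h_1/h_2)=o(1)$. The others are independent of $V_1$. So $(V_1,V_2)$ is asymptotically a pair of independent standard normals.

Under the null $m_d\le0$, with equality when $f$ is constant. Both claims follow.

### Part (b)

We may assume $\epsilon<1$. Take any sequence of laws and points $x_n\in J$ as in the statement. It suffices to show that every subsequence has a further subsequence along which the power tends to one.

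Put
$$\rho=\rho_n(x_n),\qquad h=(\rho/L)^{1/\beta}\asymp(\ell/n)^{1/(2\beta+3)},\qquad s^2=\frac{2\ell}{2\beta+3}.$$
Then (2) says that
$$\rho^2h^3\,np_0(x_n)/\sigma_0^2(x_n)=s^2/\gamma_\beta^2 .\tag{7}$$
Let $A$ be as in Lemma 1(b). Since $\beta\le2$, scales $\delta\asymp h/k$ lie in the range used by the test.

**Case 1: $x_n$ is within $4Ah$ of an endpoint.** This occurs only if $d=1$, so $\beta\le1$. Say $x_n<4Ah$; the other endpoint is symmetric.

We have $f'\le-\rho/2$ on $I=[x_n,x_n+2^{-1/\beta}h]$. Take the scale with $5Ah\le k\delta<10Ah$. Its first window $W_0$ contains $I$ and forms a pool with $N=1$.

There are at least $ck$ disjoint pairs of bins $(b,b')$, with $b$ in the left third of $I$ and $b'$ in the right third. Each pair has $\mu_b-\mu_{b'}\ge c\rho h$, and contributes at least $(\mu_b-\mu_{b'})^2/(2v)$ to the squared distance from $\theta_0$ to any point of $\mathcal C$. Hence
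$$\operatorname{dist}(\theta_0,\mathcal C)^2\ge ck\rho^2h^2n\delta\ge cn\rho^2h^3\ge c\ell .$$
So condition (I) of Lemma 4 holds for a fixed $\eta>0$.

**Case 2: $x_n\in[4Ah,1-4Ah]$.** Take the scale with $Ah\le k\delta/2<2Ah$. Let $W_0$ be a window whose centre is within $\delta$ of $x_n$, and work in its regular pool. Pass to a subsequence along which $k\delta/(2h)\to a\in[A,2A]$. Put $\tilde h=k\delta/(2a)$, so that $\tilde h\sim h$.

*Rescaling.* For a window $W$, let $y_W$ be its centre and $\bar\mu_W$ the average of its $k$ values $\mu_b$. Define
$$F_W(t)=\frac{f(y_W+\tilde ht)-\bar\mu_W}{L\tilde h^{\beta+1}},\qquad|t|\le a .$$
Then $|F_W|_\beta\le1$. Moreover $F_{W_0}'(t_n)\le-(1+\epsilon)+o(1)$ for some $t_n\to0$.

For $\theta\in\mathcal E$, let $\bar\theta$ be the step function equal to $\theta_i\sqrt v/(L\tilde h^{\beta+1})$ on the $i$th of $k$ equal pieces of $[-a,a]$. Write $\|\cdot\|$ for the norm of $L^2[-a,a]$. Then
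$$\|\bar\theta\|^2=|\theta|^2\,v\delta/(L^2\tilde h^{2\beta+3}).$$

All bins of the pool are within $o(1)$ of $x_n$. So Lemma 2 gives
$$c/n\le v\delta\le(1+o(1))\,\sigma_0^2(x_n)/(np_0(x_n)).$$
By (7) it follows that, uniformly over designs in $\Omega_n$,
$$\|\bar\theta\|=\omega|\theta|/s,\qquad\text{where } c\le\omega\le\gamma_\beta+o(1).\tag{8}$$

On each piece, $\bar\theta_W$ is an average of values of $F_W$ on that piece. With (3) this gives
$$\|\bar\theta_W-F_W\|\le C\|F_W'\|_\infty/k\le C(1+\|F_W\|)/k.$$
Since $k\to\infty$, we conclude that
$$\|\bar\theta_W-F_W\|\le C(1+\|\bar\theta_W\|)/k .\tag{9}$$

*Claim.* There is $\eta>0$ such that, for all large $n$ and all designs in $\Omega_n$, condition (I) or (II) of Lemma 4 holds.

By Lemma 4(b), the claim completes the proof. Suppose it is false. Then along a subsequence there are designs in $\Omega_n$ and numbers $\eta_n\to0$ for which both conditions fail.

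Since $N\le1/h$, the radius $R=\sqrt{2\log N}+\eta_n\sqrt\ell$ is at most $(1+o(1))s$. By (8), a Euclidean distance of at most $R$ corresponds to an $L^2$ distance of at most $\gamma_\beta+o(1)$.

*The norms $B_n=\|\bar\theta_0\|$ are bounded.* Since (I) fails, $\bar\theta_0$ is within $\gamma_\beta+o(1)$ of a nondecreasing function. Suppose $B_n\to\infty$ along a subsequence. By (9) and (3), along a further subsequence $F_{W_0}/B_n$ converges in $C^1$ to a polynomial $Q$ of degree at most $r\le2$. It satisfies
$$\|Q\|=1,\qquad \int_{-a}^a Q=0,\qquad Q'\ge0\text{ on }[-a,a],\qquad Q'(0)\le0.$$
A nonnegative affine function that vanishes at an interior point is zero. So $Q'=0$, and then $Q=0$, a contradiction.

*Conclusion.* By (8) we now have $|\theta_0|=O(\sqrt\ell)$, so $|\theta_0|\le\ell$. Since (II) fails, there is a convex combination $\sum\lambda_W\theta_W$, over windows with $|\theta_W-\theta_0|\le R$, that lies within $\eta_n\sqrt\ell$ of $\mathcal C$.

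Put $G_n=\sum\lambda_WF_W$. By convexity, $|G_n|_\beta\le1$. By (8) and (9):

* $F_{W_0}$ and $G_n$ are bounded in $L^2$;
* $\|F_{W_0}-G_n\|\le\gamma_\beta+o(1)$;
* $G_n$ is within $o(1)$ of a nondecreasing function in $L^2$.

Pass to limits $F,G$ in $C^r[-a,a]$. They satisfy $|F|_\beta,|G|_\beta\le1$, $G'\ge0$, $F'(0)\le-(1+\epsilon)$ and $\|F-G\|\le\gamma_\beta$. Since $a\ge A$, this contradicts Lemma 1(b). The claim follows.

### Part (c)

Write $h=h_d$, and let $\Delta\sim\ell h$ be the cell length. By (3), the derivatives of $f$ up to order $d+1$ are bounded by $C$. Also $f^{(d+1)}$ is Hölder with exponent $\tau=\min(\beta-d,1)$ and constant $C$.

*Accuracy of the pilot fit.* On a cell with centre $y$, use the basis $((x-y)/\Delta)^j$, $0\le j\le d+1$. By Bernstein's inequality and a union bound, with probability tending to one the following hold on every cell:

* the Gram matrix divided by $n\Delta$ has eigenvalues in $[c,C]$;
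* each basis function has inner product $O(\sqrt{n\Delta\ell})$ with the conditionally centred truncated responses.

The truncation bias is $o((n\Delta)^{-1/2})$, as in Lemma 2. The remainder in the Taylor expansion of $f$ of degree $d+1$ is $O(\Delta^{d+1+\tau})$, and its derivative is $O(\Delta^{d+\tau})$. Since least squares reproduces polynomials,
$$\|\hat f'-f'\|_\infty\le C\Big(\Delta^{d+\tau}+\sqrt{\ell/(n\Delta^3)}\Big)=o(h^d).\tag{10}$$

*Existence of a good subcell.* Take $x\in J$ with $f'(x)\le-Kn^{-d/(2d+3)}\le-Kh^d/2$.

If $d=1$, then $f'\le f'(x)+Ch$ on the subcell containing $x$.

If $d=2$, then $x$ is bounded away from $0$ and $1$. Choose a subcell within $2h$ of $x$ on which $f''(x)(y-x)\le0$ for all $y$. On it $f'\le f'(x)+Ch^2$, by Taylor's formula.

*Conclusion.* By (10) and the choice of $\hat I_d$, we have $f'\le-(K/2-C)h^d$ on $\hat I_d$. For $K>2C$ this gives
$$\mu_b-\mu_{b'}\ge(K/2-C)h^{d+1}/3.$$
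Also $v_b+v_{b'}\le C/(nh)\le Ch^{2d+2}$. The representation (6) holds here as well, and $m_d\ge c(K/2-C)$. For $K$ large, rule (C) therefore rejects with limiting probability at least $1-\epsilon$. ∎

## 7. Proof of Theorem 2

Fix $x_0$ in the interior of $J$. Define $\rho$, $h$ and $s$ as in (7), with $x_0$ in place of $x_n$. For a constant $S>0$ put
$$x_j=x_0+jSh,\qquad 1\le j\le N=\lfloor1/(h\ell)\rfloor.$$
These points tend to $x_0$ uniformly, and $2\log N\sim s^2$.

The next lemma is the usual mixture argument, as in [5, 7].

**Lemma 5.** Let $w$ be bounded and supported in $(-S/2,S/2)$, with $\|w\|_2<\gamma_\beta$. Put $w_j(x)=\rho h\,w((x-x_j)/h)$. For any functions $f_0=f_{0,n}$ and any tests $\psi_n$,
$$\min_j\mathbb E_{f_0+w_j}\psi_n\le\mathbb E_{f_0}\psi_n+o(1).$$
The same holds if $\gamma_\beta$ is replaced by $\underline\gamma_\beta$, both here and in (2).

*Proof.* Let $a_j^2=\sum_iw_j(X_i)^2/\sigma_0^2(X_i)$. By (7), its mean is $(1+o(1))s^2\|w\|_2^2/\gamma_\beta^2$, uniformly in $j$. Its summands are $O(\ell/(nh))$. By Bernstein's inequality there is $\lambda<1$ such that $\max_ja_j^2\le2\lambda\log N$ with probability tending to one.

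Condition on such a design. The $w_j$ have disjoint supports. So under $P_{f_0}$ the likelihood ratios are $L_j=\exp(a_j\xi_j-a_j^2/2)$, with $\xi_j$ independent and standard normal.

The von Bahr–Esseen inequality [2] states that $\mathbb E|\sum U_j|^{1+\tau}\le2\sum\mathbb E|U_j|^{1+\tau}$ for independent centred $U_j$ and $0<\tau\le1$. Choose $\tau$ with $\lambda(1+\tau)<1$. Since $\mathbb EL_j^{1+\tau}=e^{\tau(1+\tau)a_j^2/2}$,
$$\mathbb E\Big|\frac1N\sum_jL_j-1\Big|^{1+\tau}\le CN^{-\tau+\lambda\tau(1+\tau)}\to0 .$$
So the uniform mixture of the alternatives is within $o(1)$ of $P_{f_0}^{\otimes n}$ in total variation. The value of $\gamma_\beta$ entered only through (7), which gives the last sentence. ∎

### Part (a)

Take $F,G$ from Lemma 1(c), and put $w=F-G$. Let $w$, $F'$ and $G'$ be supported in $[-S_0,S_0]$. Let $B$ bound $|F^{(r)}|$ and $|G^{(r)}|$. Take $S=2S_0+(2B)^{1/\nu}$, and define
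$$f_0(x)=\rho\int_0^x\sum_{j=1}^NG'\Big(\frac{y-x_j}h\Big)dy,\qquad f_j=f_0+w_j .$$

We check that these functions lie in $\mathcal H(\beta,L)$. After rescaling, the $r$th derivative of each is a sum of translates of $G^{(r)}$ or $F^{(r)}$. Their supports are separated by gaps of length at least $(2B)^{1/\nu}$.

Two points closer than $(2B)^{1/\nu}$ meet at most one support, so the Hölder bound for that translate applies. For two points farther apart, the values differ by at most $2B$, which is at most their distance to the power $\nu$. Since $\rho=Lh^\beta$, it follows that $|f_j|_\beta\le L$ for $0\le j\le N$. Also $\|f_j\|_\infty=O(\rho)$.

The function $f_0$ is nondecreasing. For $j\ge1$,
$$f_j'(x_j)=\rho F'(0)\le-(1-\epsilon/2)\rho\le-(1-\epsilon)\rho_n(x_j).$$
Lemma 5 completes the proof.

### Part (c)

Define $\rho$ and $h$ with $\underline\gamma_\beta$ in place of $\gamma_\beta$. Apply Lemma 5 with $f_0=0$, $w=(1-\epsilon/2)w_*$ and $S=3t_\beta$. Let
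$$f_j(x)=(1-\epsilon/2)\,\rho h\,F_*\big((x-x_j)/h\big).$$
Then $|f_j|_\beta\le L$, $\|f_j\|_\infty\le L+\rho$, and $f_j'(x_j)=-(1-\epsilon/2)\rho$.

The function $F_*-w_*$ is nondecreasing, and hence so is $f_j-w_j$. Shift-monotonicity gives $\mathbb E_{f_j}\psi_n\le\mathbb E_{w_j}\psi_n$. So $\min_j\mathbb E_{f_j}\psi_n\le\alpha+o(1)$. The strict inequality $\underline\gamma_\beta<\gamma_\beta$ is Lemma 1(a).

### Part (b)

If $d=1$, assume by symmetry that $0\in J$. Take
$$x_0=0,\qquad F(t)=\tfrac12(t-1)^2,\qquad G(t)=\tfrac12(t-1)_+^2\qquad(t\ge0).$$
If $d=2$, take any $x_0\in J$ and, with $\chi$ as in Section 4,
$$F(t)=t^3/3-t,\qquad G(t)=(1-\chi(t/2))F(t).$$

In both cases $G$ is nondecreasing, $|G|_d<\infty$, $F'(0)=-1$, and $F-G$ has compact support in its domain. Put $h=\tau n^{-1/(2d+3)}$ with $\tau\in(0,1)$, and define
$$f_n(x)=\lambda h^{d+1}F\Big(\frac{x-x_0}h\Big),\qquad g_n(x)=\lambda h^{d+1}G\Big(\frac{x-x_0}h\Big).$$

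Both functions are bounded by $C\lambda$ on $[0,1]$, and $|g_n|_d\le\lambda|G|_d$. Since $f_n$ is a polynomial of degree $d+1$ and $\beta>d$, we have $|f_n|_\beta=0$. So for a small fixed $\lambda>0$, we have $g_n\in\mathcal H(d,L)$ and $f_n\in\mathcal H(\beta,L)$. Moreover
$$f_n'(x_0)=-\lambda\tau^dn^{-d/(2d+3)}.$$

The Kullback–Leibler divergence between $P_{f_n}^{\otimes n}$ and $P_{g_n}^{\otimes n}$ is at most $Cnh^{2d+3}=C\tau^{2d+3}$. Choose $\tau$ small. Pinsker's inequality then gives
$$\mathbb E_{f_n}\psi_n\le\mathbb E_{g_n}\psi_n+\epsilon\le\alpha+\epsilon+o(1).\qquad ∎$$
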